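# Weak liftings and a negative solution of Shchepin's problem on bicommutative functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1981 Shchepin proved that every open normal functor on compact Hausdorff spaces is bicommutative, and asked whether the converse holds. We show that it does not, even for functors that carry a monad structure. The counterexamples can be presented as weak liftings of set functors along the ultrafilter monad, by splitting an idempotent. For strict liftings the answer is positive: the bicommutative normal functors that strictly lift a set functor are exactly the functors $X\mapsto X^I/G$, with $I$ countable and $G$ a compact permutation group. This extends Zarichnyi's theorem for functors of finite degree.

## 1. Introduction

Let $\mathbf{Comp}$ be the category of compacta (compact Hausdorff spaces). A functor $F:\mathbf{Comp}\to\mathbf{Comp}$ is **normal** [S] if it preserves

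- limits of directed inverse systems, and the weight of infinite compacta;
- embeddings and surjections;
- intersections and preimages of closed subsets;
- the singleton and the empty space.

It is **open** if it preserves open surjections. A commutative square $f_1p_1=f_2p_2$, with $p_i:W\to X_i$ and $f_i:X_i\to Z$, is **bicommutative** if the induced map $W\to X_1\times_ZX_2$ is onto. A functor is **bicommutative** if it preserves such squares.

Some authors test only squares of surjections. For normal functors this is equivalent: restrict the square over $f_1(X_1)\cap f_2(X_2)$ and use preservation of intersections and preimages.

> **Shchepin's problem (1981).** Is every bicommutative normal functor open?

### Previous results

Shchepin proved that a normal functor is open if and only if it is bicommutative and takes surjections of finite spaces to open maps [S, Propositions 3.18, 3.19]. He also proved that the open normal functors are exactly those that preserve openly generated compacta [S, §4.1].

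The best previous result on the problem is due to Zarichnyi [Z]; see also [TZ, §2.10]. The answer is positive for functors of finite degree, where both conditions characterize the symmetric powers $X^n/G$ with $G\le S_n$.

Teleiko and Zarichnyi constructed a non-open normal functor that preserves bicommutative squares of finite spaces, but it is not bicommutative [TZ, p. 85]. Banakh, Kucharski and Martynenko [BKM] studied the related preservation of *skeletal* maps, those under which preimages of nowhere dense sets are nowhere dense. Every open map is skeletal. Kozhan [K] records Shchepin's problem as open in general, and I know of no later solution.

### New results

Outside $\mathbf{Comp}$, "compact" does not include "Hausdorff". A space is *locally compact* if each point has a neighbourhood base of compact sets.

For a nonempty locally compact space $Y$ and a compactum $X$, put
$$H_YX=\{A\subseteq Y\times X:\ A\text{ is closed and }\mathrm{pr}_Y(A)=Y\},\qquad H_Yf(A)=(1\times f)(A).$$
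Give $H_YX$ the Fell topology, recalled in §3. When $Y$ is a point, $H_Y$ is the hyperspace functor $\exp$.

Let $Y_0=\{u,v,t_1,t_2,\dots\}$ be a convergent sequence with its limit doubled. The points $t_n$ are isolated. A set containing $u$ (or $v$) is a neighbourhood of that point when it contains all but finitely many $t_n$.

**Theorem A.** *Let $Y$ be nonempty, second countable and locally compact.*

1. *$H_Y$ is normal and bicommutative.*
2. *If $Y$ is Hausdorff, then $H_Y$ is open.*
3. *If $Y$ is $T_1$ but not Hausdorff, and $f:X\to X'$ is a surjection of compacta, then $H_Yf$ is open only when $f$ is bijective or $X'$ is a point.*
4. *If $f$ maps a three-point space onto a two-point space, then $H_{Y_0}f$ is not even skeletal.*

*In particular, Shchepin's problem has a negative answer.*

Let $U:\mathbf{Comp}\to\mathbf{Set}$ be the forgetful functor. Call $F$ a **strict lifting** of $S:\mathbf{Set}\to\mathbf{Set}$ if $UF\cong SU$. Call it a **weak lifting** of $S$ if $UF$ is a natural retract of $SU$. We construct $H_Y$ as a weak lifting. The next theorem shows that no strict lifting can be a counterexample.

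**Theorem B.** *For $F:\mathbf{Comp}\to\mathbf{Comp}$ the following are equivalent.*

1. *$F$ is normal, bicommutative, and a strict lifting of a set functor.*
2. *$FX\cong X^I/G$ naturally in $X$, where $I$ is a nonempty, at most countable, discrete set and $G$ is a group of permutations of $I$ that is compact in the topology of pointwise convergence.*

*Every such functor is open.*

**Theorem C.** *There is a monad on $\mathbf{Comp}$ whose functor is normal and bicommutative but not open.*

### The method

We present the construction in terms of the weak distributive laws of Böhm, Lack and Street [BLS], which build on [B]. Without its unit axiom, a distributive law no longer lifts a functor to Eilenberg–Moore algebras. The failure is measured by an idempotent, and splitting that idempotent gives a weak lifting.

Garner [G] obtained the Vietoris hyperspace in this way from the ultrafilter monad. Aristote [A] used the fact that weak liftings inherit weak-pullback conditions. The point here is that the splitting takes place in $\mathbf{Set}$. It therefore transports bicommutativity, which concerns only underlying sets, but gives no control over openness.

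## 2. Weak liftings along the ultrafilter monad

Let $(\beta,\eta,\mu)$ be the ultrafilter monad on $\mathbf{Set}$. By Manes' theorem [M], its category of algebras is $\mathbf{Comp}$, and the structure map $\beta X\to X$ sends an ultrafilter to its limit. We omit $U$ from the notation.

A **weak law** for a set functor $S$ is a family of functions $\ell_X:\beta SX\to SX$, natural in $X\in\mathbf{Comp}$, such that
$$\ell\circ\beta\ell=\ell\circ\mu.\tag{2.1}$$
No unit axiom is imposed. Under the free–forgetful adjunction these families correspond to transformations $\beta S\to S\beta$ satisfying the multiplication axiom. These are the weak morphisms of monads of [BLS, Theorem 1.1]. We prove the case of the weak lifting construction that we need.

**Lemma 2.1.** *Let $\ell$ be a weak law for $S$, and put $e=\ell\circ\eta:SX\to SX$.*

1. *The map $e$ is a natural idempotent. Its image $FX$ is a compactum in which limits of ultrafilters are given by $\ell$. This defines a weak lifting $F$ of $S$.*
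2. *If $S$ preserves bicommutative squares of sets, then $F$ is bicommutative.*

*Proof.* (1) Naturality of $\eta$ and (2.1) give
$$e\circ\ell=\ell\circ\beta\ell\circ\eta_{\beta SX}=\ell\circ\mu\circ\eta_{\beta SX}=\ell.$$
Thus $e^2=e$, and $\ell$ takes values in $FX$. Its restriction $\beta FX\to FX$ is associative by (2.1). It is unital because $e$ fixes $FX$. So $FX$ is a $\beta$-algebra.

For continuous $f$, naturality of $\ell$ shows that $Sf$ commutes with $e$ and restricts to an algebra homomorphism $Ff$. Hence $e:SX\to FX$ is a natural retraction.

(2) Take a bicommutative square as in §1, and $a_i\in FX_i$ with the same image in $FZ$. There is $c\in SW$ with $Sp_i(c)=a_i$. Then $e(c)\in FW$ and $Fp_i(e(c))=e(a_i)=a_i$. ∎

## 3. Construction of $H_Y$

Fix a nonempty, second countable, locally compact space $Y$. For a set $X$ put
$$SX=\{A\subseteq Y\times X:\mathrm{pr}_Y(A)=Y\},\qquad Sf(A)=(1\times f)(A).$$

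The functor $S$ preserves bicommutative squares. Indeed, if $A_i\in SX_i$ have the same image in $SZ$, then
$$\{(y,w):(y,p_1w)\in A_1,\ (y,p_2w)\in A_2\}$$
belongs to $SW$ and maps onto both $A_1$ and $A_2$.

Now let $X$ be a compactum, so that $Y\times X$ is locally compact. For $N\subseteq Y\times X$ write
$$N^-=\{A:A\cap N\ne\varnothing\},\qquad N^+=\{A:A\cap N=\varnothing\}.$$
Here $A$ ranges over $SX$ or $H_YX$, according to context. For an ultrafilter $\mathcal A$ on $SX$, define its Kuratowski limit
$$\ell(\mathcal A)=\{z\in Y\times X:\ N^-\in\mathcal A\text{ for every neighbourhood }N\text{ of }z\}.$$
It has two basic properties.

**(L1)** If an open set $V$ meets $\ell(\mathcal A)$, then $V^-\in\mathcal A$.

**(L2)** If a compact set $K$ misses $\ell(\mathcal A)$, then $W^-\notin\mathcal A$ for some open $W\supseteq K$. In particular $K^-\notin\mathcal A$.

The first is immediate. For the second, cover $K$ by finitely many open sets $N_j$ with $N_j^-\notin\mathcal A$, and use $(\bigcup N_j)^-=\bigcup N_j^-$.

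Applying (L2) to the sets $\{y\}\times X$ shows that $\ell(\mathcal A)\in SX$.

**Proposition 3.1.** *The maps $\ell$ form a weak law for $S$. Its idempotent is $e(A)=\overline A$.*

*Proof. Naturality.* Let $f:X\to X'$ be continuous and put $\mathcal A'=\beta Sf(\mathcal A)$. For open $V\subseteq Y$ and $O\subseteq X'$,
$$(V\times O)^-\in\mathcal A'\iff (V\times f^{-1}O)^-\in\mathcal A.$$
This gives $(1\times f)(\ell\mathcal A)\subseteq\ell\mathcal A'$.

Conversely, suppose $(y,x')\notin(1\times f)(\ell\mathcal A)$. Apply (L2) to $\{y\}\times f^{-1}(x')$ to obtain $W$. By the tube lemma and closedness of $f$, the set $W$ contains $V\times f^{-1}O$ for some open $V\ni y$ and $O\ni x'$. Then $(V\times O)^-\notin\mathcal A'$, so $(y,x')\notin\ell\mathcal A'$.

*Associativity.* Let $\mathfrak A\in\beta\beta SX$. A point $z$ belongs to $\ell(\mu\mathfrak A)$ exactly when
$$\{\mathcal A:N^-\in\mathcal A\}\in\mathfrak A\quad\text{for all neighbourhoods }N\text{ of }z.\tag{3.1}$$
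It belongs to $\ell(\beta\ell(\mathfrak A))$ exactly when
$$\{\mathcal A:\ell(\mathcal A)\cap N\ne\varnothing\}\in\mathfrak A\quad\text{for all neighbourhoods }N\text{ of }z.\tag{3.2}$$
Each condition can be tested on any neighbourhood base. Testing on compact neighbourhoods, (L2) shows that (3.1) implies (3.2). Testing on open neighbourhoods, (L1) gives the converse.

Finally, the definition of $\ell$ sends the principal ultrafilter at $A$ to $\overline A$. ∎

By Lemma 2.1, the closed members of $SX$ form a compactum $H_YX$, and $H_Y$ is a bicommutative functor.

The **Fell topology** [F] is generated by the sets $V^-$ with $V$ open and $K^+$ with $K$ compact.

**Lemma 3.2.** *The topology just obtained on $H_YX$ is the Fell topology.*

*Proof.* By (L1) and (L2), every ultrafilter $\mathcal A$ on $H_YX$ converges to $\ell(\mathcal A)$ in the Fell topology. So the Fell topology is coarser than the compact one.

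It is also Hausdorff. If $z\in A\setminus A'$, choose a compact neighbourhood $K$ of $z$ missing $A'$. Then $(\operatorname{int}K)^-$ and $K^+$ separate $A$ from $A'$. Hence the two topologies agree. ∎

### Proof of Theorem A(1)

It remains to check normality. Write $H=H_Y$.

*Elementary axioms.* Clearly $H$ preserves the empty space, the singleton and injections. If $f$ is onto, then $(1\times f)^{-1}(B)$ is a preimage of $B$ under $Hf$. For closed $X_0\subseteq X$, we have $A\in HX_0$ exactly when $\mathrm{pr}_X(A)\subseteq X_0$. This gives preservation of intersections and preimages.

*Inverse limits.* Let $X=\varprojlim X_i$, with projections $p_i$. It suffices to show that the continuous map $HX\to\varprojlim HX_i$ is bijective.

The sets $V\times p_i^{-1}(O)$, with $V$ and $O$ open, form a base of $Y\times X$. So every $A\in HX$ satisfies
$$A=\bigcap_i(1\times p_i)^{-1}(Hp_i(A)).$$
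This proves injectivity.

Given a thread $(A_i)$, let $A=\bigcap_i(1\times p_i)^{-1}(A_i)$, a closed set. For each $y$, the sections of the $A_i$ over $y$ form an inverse system of nonempty compacta with surjective bonding maps. Its limit is the section of $A$ over $y$, and it projects onto every term. Hence $A\in HX$ and $Hp_i(A)=A_i$.

*Weight.* Let $X$ be infinite of weight $\kappa$, and let $\mathcal B$ be a base of $Y\times X$ of size at most $\kappa$. For each pair $B,B'\in\mathcal B$ that admits a compact $K$ with $B\subseteq K\subseteq B'$, choose one such $K$.

The sets $B^-$ and the chosen sets $K^+$ generate a topology of weight at most $\kappa$. It is Hausdorff: if $z\in A\setminus A'$, local compactness gives such a pair with $z\in B$ and $B'\cap A'=\varnothing$. So it equals the compact topology, and $w(HX)\le\kappa$. The continuous injection $x\mapsto Y\times\{x\}$ gives $w(HX)\ge\kappa$. ∎

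## 4. When $H_Y$ is open

### Proof of Theorem A(2)

Let $Y$ be Hausdorff and let $f:X\to X'$ be an open surjection. Put $Z=Y\times X$, $Z'=Y\times X'$ and $g=1\times f$. Take a basic neighbourhood
$$\mathcal N=K^+\cap V_1^-\cap\dots\cap V_n^-$$
of $A\in H_YX$. Choose an open $W\supseteq K$ whose closure is compact and misses $A$. Shrinking $\mathcal N$, we may replace each $V_i$ by $V_i\setminus\overline W$.

The set $L=Z'\setminus g(Z\setminus\overline W)$ is closed and contained in $g(\overline W)$, so it is compact. Thus
$$\mathcal N'=L^+\cap g(V_1)^-\cap\dots\cap g(V_n)^-$$
is a neighbourhood of $g(A)$.

For $B\in\mathcal N'$, the closed set $g^{-1}(B)\setminus W$ maps onto $B$, misses $K$, and meets every $V_i$. Hence $\mathcal N'\subseteq H_Yf(\mathcal N)$. ∎

### Proof of Theorem A(3)

Since $Y$ is not Hausdorff, some ultrafilter $\mathfrak t$ on $Y$ has two distinct limits $u,v$. Let $\Lambda$ be the closed set of all its limits.

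Suppose that $f$ is not injective and $|X'|\ge2$. Choose $x_1\ne x_2$ with $f(x_1)=f(x_2)=p$, and choose $x_0$ with $f(x_0)=q\ne p$. Define
$$A=(Y\times\{x_0\})\cup\{(u,x_1)\}\cup(\Lambda\times\{x_2\}),$$
$$B_t=(Y\times\{q\})\cup\{(t,p)\}\qquad(t\in Y).$$
These sets are closed because $Y$ is $T_1$. By the formula for $\ell$, the limit of $B_t$ along $\mathfrak t$ is
$$(Y\times\{q\})\cup(\Lambda\times\{p\})=H_Yf(A).$$

Choose a compact neighbourhood $K$ of $v$ that misses $u$. Choose a closed neighbourhood $C$ of $x_1$ that misses $\{x_2\}\cup f^{-1}(q)$. Then
$$\mathcal N=(Y\times\operatorname{int}C)^-\cap(K\times C)^+$$
is a neighbourhood of $A$.

Suppose that $A'\in\mathcal N$ maps to $B_t$. The set $A'$ contains a point $(y,x)$ with $x\in C$, and necessarily $y\notin K$. Since $f(x)\ne q$, we have $y=t$. Therefore $B_t\notin H_Yf(\mathcal N)$ for all $t\in K$.

But $K\in\mathfrak t$. So $H_Yf(\mathcal N)$ is not a neighbourhood of $H_Yf(A)$. ∎

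### Proof of Theorem A(4)

Let $X=\{x_0,x_1,x_2\}$ and $X'=\{q,p\}$, with $f(x_0)=q$ and $f(x_1)=f(x_2)=p$. Write $A^x=\{y:(y,x)\in A\}$, and put
$$\mathcal N=\{A\in H_{Y_0}X:A^{x_1}=\{u\},\ A^{x_2}=\{v\}\},$$
$$\mathcal D=\{B\in H_{Y_0}X':B^p=\{u,v\}\}.$$

The condition $A^{x_1}=\{u\}$ says that $A$ meets the open set $Y_0\times\{x_1\}$ and misses the compact set $(Y_0\setminus\{u\})\times\{x_1\}$. The condition on $A^{x_2}$ is similar. So $\mathcal N$ is open. It is nonempty, and it maps into $\mathcal D$.

The set $\mathcal D$ is closed, because containing a given point and omitting a given isolated point are both closed conditions.

For $B\in\mathcal D$, the sets $B_n=B\cup\{(t_n,p)\}$ lie outside $\mathcal D$. They converge to $B$, since a compact set missing $(u,p)$ and $(v,p)$ contains only finitely many of the points $(t_n,p)$. Thus $\mathcal D$ is nowhere dense, while its preimage has nonempty interior. ∎

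## 5. Strict liftings: proof of Theorem B

Assume (1), and identify $UF$ with $SU$. Then $S\varnothing=\varnothing$ and $S1=1$. Injections with nonempty domain split, so $S$ preserves all injections. We regard $SA$ as a subset of $SB$ whenever $A\subseteq B$.

For a locally compact Hausdorff space $A$, let $A^*=A\sqcup\{\infty\}$ be its one-point compactification, with $\infty$ isolated if $A$ is compact. Sets with no specified topology are discrete.

**Step 1: amalgamation.** *Let $f:A\to C$ and $g:B\to C$ be functions, and suppose $Sf(a)=Sg(b)$. Then some element of $S(A\times_CB)$ projects to $a$ and $b$.*

Give each fibre of $f$ and $g$ a compact Hausdorff topology. Topologize $A$ and $B$ as the sums of their fibres. Then $f$ and $g$ extend continuously to maps $A^*\to C^*\leftarrow B^*$ that preserve $\infty$. Their pullback has underlying set $P\sqcup\{\infty\}$, where $P=A\times_CB$. Bicommutativity of $F$ gives $c\in S(P\sqcup\{\infty\})$ projecting to $a$ and $b$.

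If $P$ were empty, then $a\in SA\cap S\{\infty\}$. Applying the characteristic function of $\{\infty\}$ would give an element of $F\{0\}\cap F\{1\}=\varnothing$. So we can choose $(x,y)\in P$.

Retract $P\sqcup\{\infty\}$, $A^*$ and $B^*$ by sending $\infty$ to $(x,y)$, $x$ and $y$ respectively. These functions commute with the projections. The image of $c$ in $SP$ is the required element.

In particular, $S$ preserves preimages and binary intersections of arbitrary subsets.

**Step 2: supports.** *Each $a\in SI$ has a least subset $\sigma(a)\subseteq I$ with $a\in S(\sigma(a))$. For every function $f$ on $I$,*
$$\sigma(Sf(a))=f(\sigma(a)).\tag{5.1}$$

Put $\sigma(a)=\{i:a\notin S(I\setminus\{i\})\}$. Every $D\subseteq I$ with $a\in SD$ contains this set.

The sets $I^*\setminus\{i\}$ are closed and $F$ preserves intersections, so $a\in F(\sigma(a)\cup\{\infty\})$. Intersecting with $SI$ gives $a\in S(\sigma(a))$. Formula (5.1) follows from preservation of preimages.

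**Step 3: automatic continuity.** *For $a\in SI$ and a compactum $X$, the map*
$$q_a:X^I\to FX,\qquad q_a(h)=Sh(a),$$
*is continuous for the product topology.*

For $h:I\to X$, define $\hat h:I\to I^*\times X$ by $\hat h(i)=(i,h(i))$, and let $\Gamma_h$ be its image. Let $h_j\to h$ be a pointwise convergent net. Let $c$ be any cluster point of $c_j=S\hat h_j(a)$ in the compactum $F(I^*\times X)$.

Every $c_j$ projects to $a\in SI\subseteq F(I^*)$, and hence so does $c$. Preservation of preimages gives $c\in S(I\times X)$.

For $i\in I$ and a closed neighbourhood $N$ of $h(i)$, the set
$$C_{i,N}=(I^*\times X)\setminus\bigl(\{i\}\times(X\setminus N)\bigr)$$
is closed and eventually contains $\Gamma_{h_j}$. Since $FC_{i,N}$ is closed, it contains $c$. Intersecting over all $i$ and $N$ gives
$$c\in F\bigl(\Gamma_h\cup(\{\infty\}\times X)\bigr).$$

It follows that $c\in S\Gamma_h$. The projection $\Gamma_h\to I$ is a bijection that sends $c$ to $a$, so $c=S\hat h(a)$. The net $c_j$ therefore converges to $S\hat h(a)$. Projecting to $FX$ gives $q_a(h_j)\to q_a(h)$.

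**Step 4: supports are countable.**

The space $F\{0,1\}$ is metrizable, because it embeds in $F(\mathbb N^*)$, which has countable weight. Let $o$ be the unique point of $F\{0\}$. Let $\chi_i\in\{0,1\}^I$ be the characteristic function of $\{i\}$.

Each neighbourhood of the zero function contains all but finitely many $\chi_i$. By Step 3, each neighbourhood of $o$ contains $q_a(\chi_i)$ for all but finitely many $i$. So $q_a(\chi_i)\ne o$ for only countably many $i$. By (5.1), $q_a(\chi_i)\ne o$ for every $i\in\sigma(a)$.

**Step 5: an element with no proper refinement.**

Call a pair $(I,a)$ *reduced* if $a\in SI$ and $\sigma(a)=I$. A *refinement* of it is a reduced pair $(I',a')$ with a function $p:I'\to I$ such that $Sp(a')=a$. By (5.1), $p$ is onto. We claim that some reduced pair has only bijective refinements.

Suppose not. We construct a compatible chain of refinements $(I_\gamma,a_\gamma)$ for $\gamma\le\omega_1$. Start with a singleton, and choose a non-injective refinement at each successor stage.

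At a limit stage $\gamma$, let $L=\varprojlim_{\delta<\gamma}\beta I_\delta$. The elements $a_\delta\in SI_\delta\subseteq F(\beta I_\delta)$ form a thread, so they determine an element $a_\gamma\in FL=SL$. Put $I_\gamma=\sigma(a_\gamma)$. By (5.1), the limit projections map $I_\gamma$ onto the sets $I_\delta$. This continues the chain.

The kernel relations of the surjections $I_{\omega_1}\to I_\gamma$, for $\gamma<\omega_1$, form a strictly decreasing $\omega_1$-sequence of subsets of $I_{\omega_1}\times I_{\omega_1}$. That set is countable by Step 4, a contradiction.

Fix a reduced pair $(I,a)$ with only bijective refinements. The set $I$ is nonempty and at most countable.

**Step 6: a lifting property.** *Suppose that $g:B\to C$, $h:I\to C$ and $b\in SB$ satisfy $Sg(b)=Sh(a)$. Then there is $k:I\to B$ with $gk=h$ and $Sk(a)=b$.*

By Step 1, some $c\in S(I\times_CB)$ projects to $a$ and $b$. The projection $\sigma(c)\to I$ is a refinement, so it is bijective. Let $k$ be its inverse followed by the projection to $B$.

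**Step 7: identification of $F$.**

Let $G=\{k:I\to I\mid Sk(a)=a\}$. Every member of $G$ is a refinement and hence a bijection. So $G$ is a permutation group.

If $k:I\to I^*$ satisfies $Sk(a)=a$, then $k(I)=I$ by (5.1). Thus $G$ is a fibre of the continuous map $q_a:(I^*)^I\to F(I^*)$. It is therefore compact.

Step 6 with $C$ a singleton shows that $q_a:X^I\to FX$ is onto. Step 6 with $B=I$ and $b=a$ shows that its fibres are exactly the $G$-orbits. A continuous surjection of compacta is a quotient map. Hence $FX\cong X^I/G$, naturally in $X$. This proves (2).

**Step 8: openness.**

Let $f:X\to X'$ be an open surjection. Then $f^I$ is open. For open $O\subseteq FX$, Step 6 and naturality of $q_a$ give
$$q_a^{-1}(Ff(O))=f^I(q_a^{-1}(O)).$$
The right side is open and $q_a$ is a quotient map. So $Ff(O)$ is open.

**The converse.** Let $I$ and $G$ be as in (2). The compact group $G$ acts continuously on $X^I$ by precomposition, so $X^I/G$ is a compactum. This functor strictly lifts the set functor given by the same formula.

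It preserves injections, surjections, the singleton and the empty space. An orbit $[h]$ comes from a closed subset $X_0$ exactly when $h(I)\subseteq X_0$. This gives preservation of intersections and preimages. It preserves infinite weight, because $X^I/G$ is a continuous image of $X^I$ and contains a diagonal copy of $X$.

For bicommutativity, suppose $f_1h_1=f_2h_2k$ with $k\in G$. Lift the function $(h_1,h_2k):I\to X_1\times_ZX_2$ to $W$ and take its orbit.

Finally, let $X=\varprojlim X_j$. A thread of orbits is an inverse system of nonempty compacta, so it comes from some $h\in X^I$. If $h,h'$ give the same thread, then the closed sets $\{k\in G:p_jhk=p_jh'\}$ are nonempty and directed downwards. They have a common point, so $[h]=[h']$. Thus the functor preserves inverse limits. ∎

**Remark.** Theorem B contains the finite-degree case. Suppose that $F$ is normal and that every element of $FX$ lies in $FA$ for some finite $A\subseteq X$. Then $F$ strictly lifts the set functor
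$$D\mapsto\varinjlim\{FA:A\subseteq D\text{ finite}\}.$$
If $F$ is also bicommutative, Theorem B applies. The set $I$ must then be finite, as one sees from the orbit of the inclusion $I\to I^*$.

## 6. A monad counterexample: proof of Theorem C

We first need two union operations.

**Lemma 6.1.** *For $Y$ as in §3, the following maps are well defined and continuous:*

1. *$\exp(H_YX)\to H_YX$, given by $\mathcal K\mapsto\bigcup\mathcal K$;*
2. *$H_Y(\exp X)\to H_YX$, given by $B\mapsto\{(y,x):x\in C\text{ for some }(y,C)\in B\}$.*

*Proof.* (1) Suppose $z\notin\bigcup\mathcal K$. The sets $K^+$, with $K$ a compact neighbourhood of $z$, cover $\mathcal K$. Finitely many suffice, and the intersection of the corresponding neighbourhoods misses $\bigcup\mathcal K$. So the union is closed.

The preimages of $V^-$ and $K^+$ are $\{\mathcal K:\mathcal K\cap V^-\ne\varnothing\}$ and $\{\mathcal K:\mathcal K\subseteq K^+\}$. Both are open.

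(2) The displayed set is the projection of a closed subset of $Y\times\exp X\times X$ along the compact factor $\exp X$. So it is closed.

It meets a set $N$ exactly when $B$ meets
$$\widetilde N=\{(y,C):(\{y\}\times C)\cap N\ne\varnothing\}.$$
If $N$ is open, then $\widetilde N$ is open. If $N$ is compact, then $\widetilde N$ is a continuous image of the closed subset $\{((y,x),C):x\in C\}$ of $N\times\exp X$, so it is compact. Continuity follows. ∎

By (1), binary union on $H_YX$ is also continuous.

**The functor.** Take $Y=Y_0$ and $M=Y\sqcup\{0,1\}$. The open sets of $M$ are $\varnothing$, $M$, and the sets $V\cup\{1\}$ with $V$ open in $Y$. This space is second countable and locally compact. By Theorem A(1), $T=H_M$ is normal and bicommutative.

For $A\subseteq M\times X$, let $A_1,A_0\subseteq X$ be its sections over $1$ and $0$. Put $R(A)=A\cap(Y\times X)$. From the description of the open sets, $A\in TX$ exactly when
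$$A_1,A_0\in\exp X,\qquad R(A)\in H_YX,\qquad Y\times A_1\subseteq R(A)\subseteq Y\times A_0.\tag{6.1}$$

The injection
$$TX\to\exp X\times H_YX\times\exp X,\qquad A\mapsto(A_1,R(A),A_0),\tag{6.2}$$
is continuous, and hence an embedding. Indeed, a coordinate misses a compact set exactly when $A$ misses the corresponding compact subset of $M\times X$. For open $O\subseteq X$ and nonempty open $V\subseteq Y$:

- $A_1$ meets $O$ exactly when $A$ meets $\{1\}\times O$;
- $R(A)$ meets $V\times O$ exactly when $A$ meets $(V\cup\{1\})\times O$;
- $A_0$ meets $O$ exactly when $A$ meets $M\times O$.

**The monad structure.** Make $M$ a commutative monoid with identity $1$ by setting $st=0$ whenever $s,t\ne1$. Define $j:X\to TX$ by $j(x)=M\times\{x\}$. This map is continuous. For $\mathbf A\in TTX$ define
$$m(\mathbf A)=\{(st,x):(s,A)\in\mathbf A\text{ and }(t,x)\in A\text{ for some }A\in TX\}.$$
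Using (6.1), its three coordinates are
$$m(\mathbf A)_1=\bigcup_{A\in\mathbf A_1}A_1,\qquad m(\mathbf A)_0=\bigcup_{A\in\mathbf A_0}A_0,$$
$$R(m(\mathbf A))=\bigcup_{A\in\mathbf A_1}R(A)\ \cup\ \{(y,x):x\in A_1\text{ for some }(y,A)\in R(\mathbf A)\}.$$
Apply Lemma 6.1, both for $Y$ and for a one-point space. Together with (6.2), it shows that these coordinates are closed and depend continuously on $\mathbf A$. They satisfy the inclusions in (6.1), because $\mathbf A$ and every $A\in TX$ do. Thus $m:TTX\to TX$ is well defined and continuous.

Naturality of $j$ and $m$ follows directly from their formulas.

By (6.1), every $A\in TX$ is invariant under multiplying its first coordinate by elements of $M$. This gives $m\circ j_T=m\circ Tj=\mathrm{id}$.

Both $m\circ m_T$ and $m\circ Tm$ send $\mathbb A\in TTTX$ to
$$\{(rst,x):(r,\mathbf A)\in\mathbb A,\ (s,A)\in\mathbf A,\ (t,x)\in A\text{ for some }\mathbf A,A\}.$$
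So $(T,j,m)$ is a monad.

**Failure of openness.** Take $f$, $\mathcal N$ and $\mathcal D$ from the proof of Theorem A(4). The open set $R^{-1}(\mathcal N)\subseteq TX$ is nonempty, since it contains the element with coordinates
$$\bigl(\{x_0\},\ (Y\times\{x_0\})\cup\{(u,x_1),(v,x_2)\},\ X\bigr).$$
Its image under $Tf$ lies in $R^{-1}(\mathcal D)$.

If $B\in R^{-1}(\mathcal D)$, then $p\in B_0$. So $B\cup\{(t_n,p)\}$ belongs to $TX'$ by (6.1). These elements lie outside $R^{-1}(\mathcal D)$, and they converge to $B$ by (6.2). Hence $R^{-1}(\mathcal D)$ has empty interior.

Therefore $Tf$ is not open, although $f$ is an open surjection. ∎

## References

[A] Q. Aristote, *Monotone weak distributive laws over the lifted powerset monad in categories of algebras*, STACS 2025; extended version arXiv:2507.13058.

[BKM] T. Banakh, A. Kucharski and M. Martynenko, *On functors preserving skeletal maps and skeletally generated compacta*, arXiv:1108.4197.

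[B] G. Böhm, *The weak theory of monads*, Adv. Math. 225 (2010), 1–32.

[BLS] G. Böhm, S. Lack and R. Street, *On the 2-categories of weak distributive laws*, Comm. Algebra 39 (2011), 4567–4583.

[F] J. M. G. Fell, *A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space*, Proc. Amer. Math. Soc. 13 (1962), 472–476.

[G] R. Garner, *The Vietoris monad and weak distributive laws*, Appl. Categ. Structures 28 (2020), 339–354; arXiv:1811.00214.

[K] R. Kozhan, *∞-Open-multicommutativity in the category Comp*, arXiv:math/0502479 (2005).

[M] E. Manes, *A triple theoretic construction of compact algebras*, in Lecture Notes in Math. 80, Springer, 1969, 91–118.

[S] E. V. Shchepin, *Functors and uncountable powers of compacta*, Uspekhi Mat. Nauk 36:3 (1981), 3–62.

[TZ] A. Teleiko and M. Zarichnyi, *Categorical Topology of Compact Hausdorff Spaces*, VNTL Publishers, Lviv, 1999.

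[Z] M. M. Zarichnyi, *Characterization of functors of $G$-symmetric power and extension of functors to the Kleisli category*, Mat. Zametki 52:5 (1992), 42–48; English translation in Math. Notes 52 (1992), 1107–1111.
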